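\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\dra{\dashrightarrow}

\begin{document}
\title{Flops and dynamical degrees on holomorphic symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a birational self-map of a complex projective manifold $X$ of dimension $d$, and let $A$ be an ample class. The {\sl dynamical degrees} of $f$ are
$$\lambda_p(f):=\lim_{k\to\infty}\left((f^k)^{*}(A^p)\cdot A^{d-p}\right)^{1/k},\qquad 0\le p\le d.$$
They are invariant under birational conjugation and form a log-concave sequence~\cite{ds,guedj}. The map is {\sl cohomologically hyperbolic} if one of them is strictly larger than all the others. This is the standing assumption in much of algebraic dynamics. For instance it implies that periodic points are Zariski-dense (Xie, Thm.~7.1 of~\cite{xie}).

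Oguiso~\cite{oguiso} proved that an automorphism of an irreducible symplectic manifold of dimension $2n$ has $\lambda_p=\lambda_{2n-p}=\lambda_1^p$ for $p\le n$. So it is cohomologically hyperbolic as soon as $\lambda_1>1$. Is the last conclusion true for birational maps? Lo Bianco~\cite{lobianco} showed that a birational map with $\lambda_1>1$ preserves no non-trivial fibration. However Oguiso's computation does not extend, because pull-back by a birational map is not multiplicative in cohomology.

We give an affirmative answer in dimension $4$ under a hypothesis of algebraic stability. The deformation type, the Picard number and the number of flops are arbitrary. This falls short of a complete answer, even for fourfolds: we have not been able to remove the hypothesis.

From now on $X$ is a projective irreducible symplectic fourfold. By~\cite{beau,fujiki} a positive real multiple $q$ of the Beauville--Bogomolov form satisfies
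\begin{equation}\label{fujiki}
\alpha\cdot\beta\cdot\gamma\cdot\delta=q(\alpha,\beta)q(\gamma,\delta)+q(\alpha,\gamma)q(\beta,\delta)+q(\alpha,\delta)q(\beta,\gamma).
\end{equation}
On $H^{1,1}(X;\RR)$ it has exactly one positive square. A {\sl model} of $X$ is a projective irreducible symplectic fourfold together with a birational map to $X$. Such a map is an isomorphism in codimension $1$ and induces a Hodge isometry of second cohomology groups~\cite{huy}. We use it to identify these groups.

Let $f$ be a birational self-map of $X$ and assume that $\lambda:=\lambda_1(f)>1$. Then $\lambda$ is the spectral radius of $f^{*}$ on $NS(X)$. The remaining eigenvalues are $\lambda^{-1}$ and numbers of modulus $1$. Since $\lambda$ is an algebraic unit, it follows that
\begin{equation}\label{conjugate}
\mbox{$\lambda^{-1}$ is a Galois conjugate of $\lambda$.}
\end{equation}
We have $\lambda_3(f)=\lambda_1(f^{-1})=\lambda$, so log-concavity gives
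\begin{equation}\label{weak}
\lambda_2(f)\ge\lambda .
\end{equation}
Cohomological hyperbolicity means that this inequality is strict.

Choose eigenvectors $D_{\pm}\in NS(X)_{\RR}$ in the closure of the positive cone, with $f^{*}D_{\pm}=\lambda^{\pm1}D_{\pm}$ and $q(D_{+},D_{-})=1/2$. The {\sl axis} of $f$ is the curve
\begin{equation}\label{axis}
D_t:=e^{t}D_{+}+e^{-t}D_{-},\qquad t\in\RR .
\end{equation}
Setting $L:=\log\lambda$ we have $q(D_t,D_t)=1$ and $f^{*}D_t=D_{t+L}$.

By a {\sl Mukai flop} we mean the elementary modification~\cite{mukai} of a finite, possibly empty, set of disjoint planes. The union of these planes is the {\sl centre} of the flop.

\begin{dfn}\label{factorization}
An {\sl axial factorization} of $f$ consists of models $X_0,\ldots,X_w$, Mukai flops $\phi_j\colon X_{j-1}\dra X_j$ compatible with the maps to $X$, an isomorphism $\theta\colon X_w\to X_0$, and real numbers $0=t_0\le t_1\le\cdots\le t_{w+1}=L$, such that:
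\begin{itemize}
\item[(1)] $f=\theta\circ\phi_w\circ\cdots\circ\phi_1$ as a self-map of $X_0$;
\item[(2)] $D_t$ is nef on $X_j$ for $t_j\le t\le t_{j+1}$.
\end{itemize}
Let $M:=\theta_{*}\,\phi_{w*}\cdots\phi_{1*}$, acting on $H^4(X_0;\QQ)$. The factorization is {\sl stable} if $(f^k)_{*}=M^k$ on $H^4(X_0;\QQ)$ for all $k\ge 1$.
\end{dfn}

Axial factorizations always exist, see Proposition~(\ref{exists}). Our main result is the following.

\begin{thm}\label{main}
Let $f$ be a birational self-map of a projective irreducible symplectic fourfold with $\lambda=\lambda_1(f)>1$. Suppose that $f$ has a stable axial factorization. Then $\lambda_2(f)$ is an algebraic integer, and either $\lambda_2(f)=\lambda^2$ or no Galois conjugate of $\lambda_2(f)$ has modulus $1$ or $\lambda^{-1}$.
\end{thm}

By~(\ref{conjugate}) the value $\lambda_2(f)=\lambda$ satisfies neither alternative. Hence~(\ref{weak}) and Xie's theorem give:

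\begin{crl}\label{hyperbolic}
Under the hypotheses of Theorem~(\ref{main}) we have $\lambda_2(f)>\lambda_1(f)=\lambda_3(f)$. Thus $f$ is cohomologically hyperbolic and its periodic points are Zariski-dense.
\end{crl}

Stability has a simple geometric sufficient condition, given in Proposition~(\ref{criterion}): a plane produced by one flop should meet the centre of each later flop in finitely many points. So if $\lambda_2(f)=\lambda_1(f)>1$, then in every axial factorization, repeated periodically, some such intersection contains a curve. We do not know whether this equality ever occurs.

The proof of Theorem~(\ref{main}) does not estimate the largest eigenvalue of $M$. Instead we use the Hodge--Riemann relations along the axis to construct a quadratic form on $H^{2,2}$ that $\lambda M$ does not decrease. This controls the eigenvalues of modulus $\lambda^{-1}$, and Galois conjugation then carries the information to $\lambda_2(f)$.

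Section~\ref{flops} collects what we need about Mukai flops. That birational maps of symplectic fourfolds decompose into such flops is due to Burns--Hu--Luo~\cite{bhl} and Wierzba--Wi\'sniewski~\cite{ww}. An infinite periodic sequence of them was described by Hassett--Tschinkel~\cite{htflops}. We construct the quadratic form in Section~\ref{form} and prove the theorem in Section~\ref{proofmain}. Section~\ref{examples} gives maps that satisfy its hypothesis and have no iterate that is an automorphism of a model.

\section{Mukai flops}\label{flops}

\subsection{Action on cohomology}

If $P$ is a plane in a fourfold, we let $\ell_P$ be the class of a line in $P$. The following formulas are standard. We include the computation because the signs matter.

\begin{lmm}\label{action}
Let $\phi\colon X\dra X'$ be a Mukai flop. Let $x\in H^4(X;\RR)$ and $\alpha,\beta\in H^2(X;\RR)$, and denote their images under $\phi_{*}$ by $x',\alpha',\beta'$. With $P$ running over the planes of the centre,
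\begin{align}
x'\cdot x'&=x\cdot x+\sum_P (x\cdot P)^2,\label{square}\\
x'\cdot\alpha'\cdot\beta'&=x\cdot\alpha\cdot\beta-\sum_P (x\cdot P)(\alpha\cdot\ell_P)(\beta\cdot\ell_P).\label{mixed}
\end{align}
If both $\alpha$ and $\alpha'$ are nef, then $\alpha\cdot\ell_P=0$ for every $P$.
\end{lmm}

\begin{proof}
Let $p\colon Y\to X$ be the blow-up of the centre and $p'\colon Y\to X'$ the other contraction, so that $\phi_{*}=p'_{*}p^{*}$. The exceptional divisor over $P$ is the incidence variety $E_P\subset P\times P^{\vee}$. Let $h,h'$ be the two hyperplane classes on $E_P$. Then
$$h^3=h'^3=0,\qquad h^2h'=hh'^2=1,\qquad E_P|_{E_P}=-h-h'.$$
Let $s_P\in H^4(Y)$ be the push-forward of $h'$. It is orthogonal to $p'^{*}H^4(X')$. Furthermore $s_P\cdot s_P=-1$ and $p^{*}x\cdot s_P=x\cdot P$. By the blow-up formula the $s_P$ span the kernel of $p'_{*}$ on $H^4(Y;\RR)$. Therefore
$$p^{*}x=p'^{*}x'-\sum_P(x\cdot P)s_P,$$
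and squaring gives~(\ref{square}).

Intersecting with the fibres of $E_P\to P^{\vee}$ one finds
\begin{equation}\label{divisor}
p'^{*}\alpha'=p^{*}\alpha+\sum_P(\alpha\cdot\ell_P)E_P .
\end{equation}
Now $x'\cdot\alpha'\cdot\beta'=p^{*}x\cdot p'^{*}\alpha'\cdot p'^{*}\beta'$. Since $p^{*}x\cdot p^{*}\alpha\cdot E_P=0$ and $p^{*}x\cdot E_P^2=-x\cdot P$, we obtain~(\ref{mixed}).

Finally, the restriction of~(\ref{divisor}) to $E_P$ is $-(\alpha\cdot\ell_P)h'$. Hence $\alpha'\cdot\ell_{P^{\vee}}=-\alpha\cdot\ell_P$, which proves the last assertion.
\end{proof}

\subsection{Existence of axial factorizations}

We use two known facts about the closed movable cone $\overline{Mov}(X)\subset NS(X)_{\RR}$.
\begin{itemize}
\item[(a)] Near any class of positive square, $\overline{Mov}(X)$ is a finite union of nef cones of models. These cones are polyhedral there and have disjoint interiors~\cite{bchm,htcones}.
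\item[(b)] If the nef cones of two models have a common facet meeting the interior of $\overline{Mov}(X)$, then the models differ by a Mukai flop. Indeed the facet defines a small contraction, and by~\cite{ww} its exceptional locus is a disjoint union of planes.
\end{itemize}

\begin{prp}\label{exists}
Every birational self-map $f$ of $X$ with $\lambda_1(f)>1$ has an axial factorization.
\end{prp}

\begin{proof}
Up to positive factors $D_{\pm}$ is the limit of $\lambda^{-k}(f^{\pm k})^{*}A$ with $A$ ample. Hence the axis lies in $\overline{Mov}(X)$. Choose a model $X_0$ on which $D_0$ is nef. Changing its map to $X$ by $f$, we get a model $X'$ on which $D_L=f^{*}D_0$ is nef, together with an isomorphism $\theta\colon X'\to X_0$ that induces $f$.

Join a general ample class of $X_0$ close to $D_0$ and a general ample class of $X'$ close to $D_L$ by a segment. The segment lies in the interior of the movable cone and passes from one nef cone to the next through facets. By~(b) it gives a sequence of Mukai flops from $X_0$ to $X'$.

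Now let the endpoints tend to $D_0$ and $D_L$. By~(a) we may pass to a subsequence along which the list of models is constant and the crossing points converge. The limits are positive multiples of classes $D_{t_j}$ with $0\le t_1\le\cdots\le t_w\le L$. Condition~(2) of Definition~(\ref{factorization}) holds because nef cones are closed and convex.
\end{proof}

\subsection{A criterion for stability}

Given an axial factorization, use $\theta$ to repeat it periodically. This gives flops $\phi_j\colon X_{j-1}\dra X_j$ for all $j\ge1$. Let $C_j\subset X_{j-1}$ be the centre of $\phi_j$ and $C_j^{\vee}\subset X_j$ the centre of $\phi_j^{-1}$. Define closed subsets $Z_j\subset X_j$ by
\begin{equation}\label{badlocus}
Z_0:=\emptyset,\qquad Z_j:=\phi_j(Z_{j-1}\setminus C_j)\cup C_j^{\vee}.
\end{equation}

\begin{prp}\label{criterion}
If $Z_{j-1}\cap C_j$ is finite for every $j\ge 1$, then the factorization is stable.
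\end{prp}

\begin{proof}
Let $\psi_j:=\phi_j\circ\cdots\circ\phi_1$. It is enough to show that $\psi_{j*}=\phi_{j*}\,\psi_{j-1*}$ for every $j$.

The map $\psi_{j-1}$ restricts to an isomorphism from an open set $U\subset X_0$ onto $X_{j-1}\setminus Z_{j-1}$, and $\dim(X_0\setminus U)\le 2$. The composition of the correspondences defined by $\psi_{j-1}$ and $\phi_j$ is represented by a $4$-cycle. This cycle is supported on the image in $X_0\times X_j$ of the fibre product of the two graphs over $X_{j-1}$.

Outside the finite set $Z_{j-1}\cap C_j$, at least one of the two graphs maps locally isomorphically to $X_{j-1}$. So this part of the fibre product is irreducible, and it contributes the graph of $\psi_j$ with multiplicity one. The part lying over a point of $Z_{j-1}\cap C_j$ is contained in $(X_0\setminus U)\times\PP^1$. It has dimension at most $3$ and contributes nothing.
\end{proof}

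\section{A quadratic form on $H^{2,2}$}\label{form}

In this section we fix an axial factorization of $f$, which need not be stable. For $x\in H^4(X_0;\CC)$ let $x_0:=x$ and $x_j:=\phi_{j*}x_{j-1}$. For $1\le j\le w$ and a plane $P$ in the centre of $\phi_j$ we set
\begin{equation}\label{nu}
\nu_{j,P}(x):=x_{j-1}\cdot P .
\end{equation}
These linear functionals are defined over $\QQ$. By~(\ref{square}),
\begin{equation}\label{expand}
Mx\cdot Mx=x\cdot x+\sum_{j,P}\nu_{j,P}(x)^2 .
\end{equation}

Let $\dot D_t=e^tD_{+}-e^{-t}D_{-}$ be the derivative of $D_t$. Let $m_1,\ldots,m_r$ be a basis of the orthogonal complement of $D_{+},D_{-}$ in $H^{1,1}(X;\RR)$ with $q(m_i,m_k)=-\delta_{ik}$. Then $D_t,\dot D_t,m_1,\ldots,m_r$ is an orthogonal basis of $H^{1,1}(X;\RR)$, with squares $1,-1,\ldots,-1$.

For a real class $x$ of type $(2,2)$ on a model, put
\begin{equation}\label{coordinates}
\begin{gathered}
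F:=x\cdot D_t^2,\qquad G:=x\cdot D_t\cdot\dot D_t,\qquad U:=x\cdot\dot D_t^2,\\
y_i:=x\cdot D_t\cdot m_i,\qquad z_i:=x\cdot\dot D_t\cdot m_i,
\end{gathered}
\end{equation}
and define
\begin{equation}\label{defB}
B_t(x):=2\,x\cdot x+2FG-F^2+4|y|^2 .
\end{equation}
Here $|y|^2=\sum_i y_i^2$, which does not depend on the choice of the $m_i$.

\begin{prp}\label{monotone}
For every $x\in H^{2,2}(X_0;\RR)$ we have
\begin{equation}\label{key}
\lambda^2B_0(Mx)\ge B_0(x)+2\sum_{j,P}e^{2t_j}\nu_{j,P}(x)^2 .
\end{equation}
\end{prp}

We first record the consequence that will be used.

\begin{crl}\label{gap}
Let $x\in H^{2,2}(X_0)$ satisfy $Mx=\zeta x$, where $|\zeta|=1$ or $|\zeta|=\lambda^{-1}$. Then $\nu_{j,P}(x)=0$ for all $j$ and $P$.
\end{crl}

\begin{proof}
For a real quadratic form $Q$, the Hermitian form $\widetilde Q(x):=Q(\mathrm{Re}\,x)+Q(\mathrm{Im}\,x)$ satisfies $\widetilde Q(\zeta x)=|\zeta|^2\widetilde Q(x)$. If $|\zeta|=1$, apply~(\ref{expand}) to the real and imaginary parts of $x$ and add. If $|\zeta|=\lambda^{-1}$, do the same with~(\ref{key}). In both cases a combination of the numbers $|\nu_{j,P}(x)|^2$ with positive coefficients is at most $0$.
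\end{proof}

The proposition rests on the following form of the Hodge--Riemann inequality.

\begin{lmm}\label{hr}
Let $x$ be a real $(2,2)$-class on a model on which $D_t$ is nef. Then
\begin{equation}\label{hrineq}
x\cdot x\ \ge\ \frac13F^2-G^2-|y|^2+|z|^2+\frac38\left(U+\frac13F\right)^2 .
\end{equation}
\end{lmm}

\begin{proof}
Write $D=D_t$ and $\dot D=\dot D_t$. By~(\ref{fujiki}) the classes $D^2$, $D\dot D$ and $Dm_i$ form an orthogonal basis of $D\cdot H^{1,1}(X;\RR)$. Their self-intersections are $3$, $-1$ and $-1$ respectively. Let $\Pi$ be the orthogonal complement of this space among real $(2,2)$-classes, and let $x^{\circ}$ be the projection of $x$ to $\Pi$. Then
$$x\cdot x=\frac13F^2-G^2-|y|^2+x^{\circ}\cdot x^{\circ}.$$

If $D$ is a K\"ahler class, then $\Pi$ is the space of primitive real $(2,2)$-classes, on which the intersection form is positive definite. The space $\Pi$ depends continuously on $D$ as long as $q(D,D)>0$, and a nef class is a limit of K\"ahler classes. So the form is positive semidefinite on $\Pi$ in our situation.

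Again by~(\ref{fujiki}), the classes $\dot Dm_i$ and $\dot D^2+\frac13D^2$ belong to $\Pi$ and are mutually orthogonal. Their self-intersections are $1$ and $3-\frac23+\frac13=\frac83$. Their products with $x^{\circ}$ are $z_i$ and $U+\frac13F$. Bessel's inequality for $x^{\circ}$ now gives~(\ref{hrineq}).
\end{proof}

\noindent{\bf Proof of Proposition~(\ref{monotone}).}
For $t_j\le t\le t_{j+1}$ let
$$W_j(t):=e^{2t}B_t(x_j),$$
computed on $X_j$. We show that each $W_j$ is non-decreasing, and then compare the values at the endpoints.

Since the derivative of $\dot D_t$ is $D_t$, the functions in~(\ref{coordinates}) satisfy
$$F'=2G,\qquad G'=F+U,\qquad y'=z .$$
Differentiating~(\ref{defB}) we get
$$e^{-2t}W_j'(t)=4\,x_j\cdot x_j+4G^2+2FU+8|y|^2+8\sum_iy_iz_i .$$
By Condition~(2) of Definition~(\ref{factorization}) we may apply Lemma~(\ref{hr}). After expanding the square it reads
$$4\,x_j\cdot x_j\ \ge\ \frac32F^2+FU+\frac32U^2-4G^2-4|y|^2+4|z|^2 .$$
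Therefore
\begin{equation}\label{derivative}
e^{-2t}W_j'(t)\ \ge\ \frac32(F+U)^2+4|y+z|^2\ \ge\ 0 .
\end{equation}

Next let $1\le j\le w$. The class $D_{t_j}$ is nef on both $X_{j-1}$ and $X_j$. By Lemma~(\ref{action}) it has degree $0$ on the lines in the centre of $\phi_j$. Each of $F$, $G$ and $y_i$ contains a factor $D_t$. So~(\ref{mixed}) shows that at $t=t_j$ they take the same values for $x_{j-1}$ and for $x_j$. By~(\ref{square}),
\begin{equation}\label{jump}
W_j(t_j)-W_{j-1}(t_j)=2e^{2t_j}\sum_P\nu_{j,P}(x)^2 .
\end{equation}

Finally, the isomorphism $\theta$ takes $x_w$ to $Mx$, and it acts on second cohomology as $(f^{*})^{-1}$. Thus it takes $D_L$ and $\dot D_L$ to $D_0$ and $\dot D_0$, and it takes the $m_i$ to another basis of the same kind. Hence $W_w(L)=\lambda^2B_0(Mx)$. As $W_0(0)=B_0(x)$, Inequality~(\ref{key}) follows from~(\ref{derivative}) and~(\ref{jump}).
\qed

\section{Proof of Theorem~(\ref{main})}\label{proofmain}

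Fix a stable axial factorization and write $\mu:=\lambda_2(f)$. Let
$$V:=H^{2,2}(X_0)\cap H^4(X_0;\QQ).$$
The operator $M$ preserves $V$ and the lattice of integral classes in $V$.

\subsection{A positive eigenvector}

\begin{lmm}\label{perron}
There exists $\Theta\in V\otimes\RR$ such that $M\Theta=\mu\Theta$ and $\Theta\cdot D_0^2>0$.
\end{lmm}

\begin{proof}
Let $A$ be an ample divisor class on $X_0$. Let $\mathcal K\subset V\otimes\RR$ be the closed convex cone generated by the classes $M^k(A^2)$ for $k\ge0$. Then $M(\mathcal K)\subset\mathcal K$.

By stability $M^k(A^2)=\pi_{*}(N^2)$. Here $\pi\colon Y\to X_0$ is the morphism to the target from a resolution of $f^k$, and $N$ is the pull-back of $A$ from the source. In particular $N$ is nef and $M^k(A^2)$ is effective. The degree of an effective cycle bounds the norm of its class, so there is a constant $c$ such that
\begin{equation}\label{mass}
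\|v\|\le c\,(v\cdot A^2)\qquad\mbox{for all $v\in\mathcal K$.}
\end{equation}
Thus $\mathcal K$ contains no line.

The class $A^2$ is a cyclic vector for $M$ on the span of $\mathcal K$. By~(\ref{mass}) the spectral radius of $M$ on that span is
$$\lim_{k\to\infty}\left(M^k(A^2)\cdot A^2\right)^{1/k}=\mu .$$
Birkhoff's theorem~\cite{birkhoff} concerns a linear map preserving a closed convex cone that spans the space and contains no line. It says that the cone contains an eigenvector whose eigenvalue is the spectral radius. This gives a non-zero $\Theta\in\mathcal K$ with $M\Theta=\mu\Theta$.

The class $D_0$ is nef and big on $X_0$. So $D_0-\epsilon A$ is the class of an effective $\RR$-divisor for some $\epsilon>0$. Since $N$, $\pi^{*}D_0$ and $\pi^{*}A$ are nef,
$$N^2\cdot(\pi^{*}D_0)^2\ \ge\ \epsilon\,N^2\cdot\pi^{*}D_0\cdot\pi^{*}A\ \ge\ \epsilon^2N^2\cdot(\pi^{*}A)^2 .$$
Hence $v\cdot D_0^2\ge\epsilon^2\,v\cdot A^2$ for all $v\in\mathcal K$. By~(\ref{mass}) we conclude that $\Theta\cdot D_0^2>0$.
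\end{proof}

\subsection{Conclusion}

By Lemma~(\ref{perron}) the number $\mu$ is an eigenvalue of $M$, so it is an algebraic integer. There are two cases.

\medskip
\noindent{\it Case 1: all the functionals $\nu_{j,P}$ vanish on $\Theta$.}
Let $g(t):=\Theta\cdot D_t^2$, computed on $X_0$ for all $t\in\RR$. By~(\ref{mixed}) the flops do not change the product of $\Theta$ with two divisor classes. Hence
$$\mu\,g(t)=M\Theta\cdot D_t^2=\Theta_w\cdot D_{t+L}^2=g(t+L).$$
By~(\ref{axis}) the function $g$ is a linear combination of $e^{2t}$, $1$ and $e^{-2t}$. It is non-zero because $g(0)>0$. So $\mu$ is one of $\lambda^2$, $1$ and $\lambda^{-2}$, and~(\ref{weak}) forces $\mu=\lambda^2$.

\medskip
\noindent{\it Case 2: $\nu_{j,P}(\Theta)\neq0$ for some $j$ and $P$.}
The kernel of $M-\mu$ on $V\otimes\RR$ has a basis contained in $V\otimes\QQ(\mu)$. So there is $x\in V\otimes\QQ(\mu)$ with $Mx=\mu x$ and $\nu_{j,P}(x)\neq0$.

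Let $\tau\colon\QQ(\mu)\to\CC$ be an embedding, and let $x^{\tau}\in V\otimes\CC\subset H^{2,2}(X_0)$ be the image of $x$. Since $M$ and $\nu_{j,P}$ are defined over $\QQ$,
$$Mx^{\tau}=\tau(\mu)\,x^{\tau},\qquad\nu_{j,P}(x^{\tau})=\tau\left(\nu_{j,P}(x)\right)\neq0 .$$
By Corollary~(\ref{gap}), $|\tau(\mu)|$ is neither $1$ nor $\lambda^{-1}$. This proves Theorem~(\ref{main}).
\qed

\section{Examples: quartic surfaces containing lines}\label{examples}

\subsection{Two quartic polarizations}

Let $S$ be a $K3$ surface with very ample classes $A_1,A_2$ of square $4$, and let $X:=S^{[2]}$. For $i=1,2$ let $\mathcal L_i$ be the finite set of curves that are lines for $A_i$.

Sending a subscheme to the line that it spans in the $i$-th quartic embedding defines a morphism $g_i\colon X\to Gr(2,4)$. Let $H_i$ be the pull-back of the Pl\"ucker class. For $R\in\mathcal L_i$ the fibre of $g_i$ over $[R]$ is the plane $R^{(2)}$. Let $\iota_i$ be Beauville's involution~\cite{beau-aut}, which takes a subscheme to the residual intersection of its span with the quartic.

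We need the following facts from~\cite{beau-aut} and from O'Grady, Subsection~4.1 of~\cite{ogrady}.
\begin{itemize}
\item[(a)] $H_i=A_i-\xi$, where $2\xi$ is the class of the divisor of non-reduced subschemes. Thus $q(H_i,H_i)=2$, and $m:=q(H_1,H_2)=A_1\cdot A_2-2$.
\item[(b)] $\iota_i$ is the Mukai flop of the planes $R^{(2)}$ for $R\in\mathcal L_i$, followed by an isomorphism onto $X$.
\item[(c)] $\iota_i^{*}\alpha=q(\alpha,H_i)H_i-\alpha$.
\end{itemize}
When there are no lines, $\iota_2\circ\iota_1$ is an automorphism of the kind considered in Subsection~4.4 of~\cite{ogrady}. The argument below follows degrees of curves through the two involutions, much as Silverman~\cite{silver} follows heights of points on $K3$ surfaces.

\begin{prp}\label{beauville}
Suppose that $A_1\cdot A_2>4$, that $\mathcal L_1\cap\mathcal L_2=\emptyset$, and that
\begin{equation}\label{fewlines}
A_1\cdot A_2-\sum_{R\in\mathcal L_i}(A_{3-i}\cdot R-1)\ge4\qquad\mbox{for $i=1,2$.}
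\end{equation}
Then $f:=\iota_2\circ\iota_1$ has $\lambda_1(f)>1$ and admits a stable axial factorization.
\end{prp}

\begin{proof}
On the span of $H_1$ and $H_2$ the isometry $f^{*}$ has determinant $1$ and trace $m^2-2>2$. So $\lambda_1(f)>1$ and the axis lies in this span. Normalize it so that $D_0=H_2/\sqrt2$. Then $D_{L/2}=H_1/\sqrt2$ and $D_L=\iota_1^{*}H_2/\sqrt2$. As $H_1$ and $H_2$ are nef, the two flops in~(b) form an axial factorization with $t_1=L/2$ and $t_2=L$.

Let $C\subset X$ be an irreducible curve not contained in the centre of $\iota_i$. Let $C'$ be its image under $\iota_i$, and let $\widetilde C$ be its strict transform on the blow-up of the centre. Let $E_R$ be the exceptional divisor over $R^{(2)}$. Pulling back a hyperplane that contains $[R]$ but not $g_i(C)$, we see that
$$E_R\cdot\widetilde C\le H_i\cdot C.$$
The degree of $H_{3-i}$ on a line of $R^{(2)}$ is $A_{3-i}\cdot R-1$, which is positive. Hence~(\ref{divisor}), (c) and~(\ref{fewlines}) give
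\begin{equation}\label{pingpong}
H_i\cdot C'=H_i\cdot C,\qquad H_{3-i}\cdot C'\ \ge\ 2H_i\cdot C-H_{3-i}\cdot C .
\end{equation}

Identify each $X_j$ with $X$ by means of~(b), and let $Z_j$ be as in~(\ref{badlocus}). We claim that if the $j$-th flop is $\iota_i$, then
\begin{equation}\label{outgoing}
H_{3-i}\cdot C>H_i\cdot C\qquad\mbox{for every irreducible curve $C\subset Z_j$.}
\end{equation}
This is clear if $C$ lies in a plane created by the $j$-th flop, since then $H_i\cdot C=0<H_{3-i}\cdot C$. Any other curve in $Z_j$ is the image of a curve in $Z_{j-1}$. For such a curve the claim follows from~(\ref{pingpong}) by induction on $j$.

By~(\ref{outgoing}) the class $H_{3-i}$ is positive on every curve of $Z_j$. It is trivial on the centre of the next flop, so the two sets have finite intersection. Now apply Proposition~(\ref{criterion}).
\end{proof}

\subsection{An explicit series}

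Let $k\ge6$ be even. Let $\Lambda$ be the lattice with basis $A_1,A_2,R$ and Gram matrix
$$\begin{pmatrix}4&k&1\\ k&4&2\\ 1&2&-2\end{pmatrix}.$$
It has signature $(1,2)$ and determinant $2k^2+4k-52\ge44$. Every even lattice of signature $(1,2)$ is the N\'eron--Severi lattice of a projective $K3$ surface~\cite{morrison}. Let $S$ be such a surface for $\Lambda$.

\medskip
\noindent{\it Ampleness.} The component of $R$ orthogonal to $A_1$ and $A_2$ has square
$$-2-\frac{4k-20}{k^2-16}<-2.$$
Let $v\in\Lambda$ satisfy $(A_1\cdot v)(A_2\cdot v)\le0$. Its projection to the span of $A_1$ and $A_2$ has non-positive square. So $v^2<-2$ unless $v\in\ZZ A_1\oplus\ZZ A_2$, and in that case $4$ divides $v^2$. In either case $v^2\neq-2$. Thus $A_1$ and $A_2$ lie in the interior of one Weyl chamber, and we may take both to be ample.

\medskip
\noindent{\it Curves of low degree.} Let $v\in\Lambda$ have $v^2\in\{-2,0\}$ and $A_i\cdot v\in\{1,2\}$. The projections of $v$ and $R$ to $A_i^{\bot}$ have square at least $-3$. So the Gram determinant of $A_i,R,v$ has absolute value at most $36$. Being a multiple of $\det\Lambda$, it vanishes. Hence $v=aA_i+cR$ with $a,c\in\ZZ$.

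For $i=1$ we have $4v^2=(A_1\cdot v)^2-9c^2$, and the only solution is $v=R$. For $i=2$ the number $A_2\cdot v$ is even and $4v^2=(A_2\cdot v)^2-12c^2\neq0$.

By Saint-Donat~\cite{saintdonat}, an ample class of square $4$ is very ample unless it has degree at most $2$ on an elliptic curve. Therefore $A_1$ and $A_2$ are very ample, with $\mathcal L_1=\{R\}$ and $\mathcal L_2=\emptyset$.

\medskip
The hypotheses of Proposition~(\ref{beauville}) hold, so Theorem~(\ref{main}) and Corollary~(\ref{hyperbolic}) apply to $f=\iota_2\circ\iota_1$.

No positive iterate of $f$ is an automorphism of a model. If it were, the whole axis would be nef on that model. Since $H_2$ is ample on $X$, the model would be $X$ itself. But $\iota_1^{*}H_2$ has degree $-1$ on the lines of $R^{(2)}$.

\end{document}
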